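\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}

\title[The distance between degree classes]{An elementary proof of the distance formula\\ for degree classes of Sobolev maps on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Ivanisvili computed the directed distance between the degree classes of $W^{1,n}(\Sph^n;\Sph^n)$. We give a short proof of their formula that needs no bubbling analysis, homogenization or compactness. The lower bound follows from an identity for three points on a great circle and a truncation. It is obtained with an explicit map that is almost extremal for all target degrees at once.
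\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The distance formula}
Let $n\ge2$, and let $W^{1,n}(\Sph^n;\Sph^n)$ be the set of maps in $W^{1,n}(\Sph^n;\R^{n+1})$ that take values in the unit sphere almost everywhere. Each such map has an integer degree (see Section~\ref{sec:degree}), and we write
\[
  \E_d:=\{u\in W^{1,n}(\Sph^n;\Sph^n):\deg u=d\},\qquad d\in\Z .
\]
We denote by $\D u$ the tangential derivative, by $|\D u|$ its Hilbert--Schmidt norm and by $\sigma$ the surface measure. The $n$-energy of the identity map is
\[
  \kappa_n:=n^{n/2}|\Sph^n| .
\]
The purpose of this paper is to give a simple proof of the following theorem of Frank and Ivanisvili \cite[Theorem~1.1]{FI}.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $d_1,d_2\in\Z$,
\begin{equation}\label{eq:main}
  \sup_{f\in\E_{d_1}}\inf_{g\in\E_{d_2}}\int_{\Sph^n}|\D f-\D g|^n\dd\sigma=\kappa_n\,|d_1-d_2| .
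\end{equation}
\end{theorem}

The difficult half of \eqref{eq:main} is the inequality $\ge$, which we prove in a stronger form. Write points of $\Sph^n$ as $x=(\omega\sin\theta,\cos\theta)$ with $\theta\in[0,\pi]$ and $\omega\in\Sph^{n-1}$. Given a smooth map $\varphi:\Sph^{n-1}\to\Sph^{n-1}$, a number $\varepsilon>0$ and a positive integer $N$, put
\begin{equation}\label{eq:zigzag}
  f_{\varepsilon,N}(x):=\bigl(\varphi(\omega)\sin\alpha(\theta),\,\cos\alpha(\theta)\bigr),
  \qquad \alpha(\theta):=\theta-\varepsilon\sin(2N\theta).
\end{equation}

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and let $\varphi$ have degree $d$. There is a constant $C$, depending only on $n$ and $\varphi$, with the following property. If $0<\varepsilon<1/4$ and $N\ge C\varepsilon^{-n-4}$, then $f_{\varepsilon,N}\in\E_d$ and
\begin{equation}\label{eq:lower}
  \int_{\Sph^n}|\D f_{\varepsilon,N}-\D g|^n\dd\sigma\ge(1-4\varepsilon)^n\,\kappa_n\,|\deg g-d|
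\end{equation}
for every $g\in W^{1,n}(\Sph^n;\Sph^n)$.
\end{theorem}

Note that $N$ does not depend on the degree of $g$.

\subsection*{Background}
The $n$-th root of the left side of \eqref{eq:main} is the directed distance introduced by Brezis, Mironescu and Shafrir \cite{BMS16}. They proved \eqref{eq:main} for $n=1$, and for $n=2$ when $0\le d_1<d_2$. The full two-dimensional statement was Problem~5.9 in Brezis's list \cite{Bre23}. The upper bound comes from the insertion of bubbles, a technique that goes back to Brezis and Coron \cite{BC83}.

On the circle, the lower bound is proved in \cite{BMS16} with zig-zag maps, whose oscillations are small and fast. The method was developed further in \cite{BMS18} and by Shafrir \cite{Sha18}, who treated $W^{1/p,p}(\Sph^1;\Sph^1)$. The key lemma in \cite[Section~3]{Sha18} removes the oscillation from the competitor, projects the result onto the circle, and collapses two short arcs to points. It uses the group structure of $\Sph^1$.

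The proof in \cite{FI}, which to our knowledge is the only previous one in general dimension, has two steps. First, a fixed map $f_0$ is perturbed by a rapidly alternating family of rotations whose orbits affinely span $\R^{n+1}$. Compactness and periodic averaging show that the resulting maps $f$ are \emph{pinned}: a bound on $\D(f-g)$ in $L^n$ forces $g$ to be close to $f$ in $L^n$. Second, the bubbling theorem of Detaille and Van Schaftingen \cite[Theorem~5.1]{DVS} is applied to the normalizations of $f_0-(f-g)$, and the atoms of two limiting measures are compared.

We keep this division into two steps, and the ideas of pinning and of working with $f_0-(f-g)$ are taken from \cite{FI} and its one-dimensional predecessors. Our contribution is to replace each step by a short direct inequality. We use no result of \cite{FI} or \cite{DVS}. Beyond classical calculus and degree theory, we need only the density of smooth maps.

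\subsection*{Outline of the proof}
Section~\ref{sec:degree} fixes the facts about the degree, and Section~\ref{sec:upper} contains the upper bound.

For the lower bound, let $f=f_{\varepsilon,N}$, let $f_0$ be the same map without the oscillation, and put $h=f-g$. In Section~\ref{sec:truncation} we truncate $h$ so that it vanishes off $E=\{|h|\ge\varepsilon\}$, and only then subtract it from $f_0$. After normalization this gives a map that has the degree of $g$ and is \emph{equal} to $f_0$ off $E$. The difference of the degrees is therefore an integral of Jacobians over $E$. The truncation plays the role of the collapsing of arcs in \cite{BMS18,Sha18}, and it makes the bubbling theorem unnecessary.

It remains to see that $E$ is small, which is done in Section~\ref{sec:pinning}. Suppose that $h$ were a constant $c$ along a short arc of a meridian. Then $f$ would map this arc into the unit sphere centered at $c$. But $f$ maps it onto an arc of a \emph{great} circle, and for $c\ne0$ that sphere meets a great circle in at most two points. Thus a single scalar oscillation is enough, and no spanning family is needed. The two estimates are combined in Section~\ref{sec:lower}.

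\section{Degree and suspensions}\label{sec:degree}

For $u\in W^{1,n}(\Sph^n;\Sph^n)$ and a positively oriented orthonormal tangent frame $(\tau_i)$, let $\Jac u:=\det(u,\partial_{\tau_1}u,\dots,\partial_{\tau_n}u)$. Hadamard's inequality and the inequality of arithmetic and geometric means give
\begin{equation}\label{eq:jac}
  n^{n/2}\,|\Jac u|\le|\D u|^n .
\end{equation}
The degree is defined by
\begin{equation}\label{eq:degree}
  \deg u:=\frac1{|\Sph^n|}\int_{\Sph^n}\Jac u\dd\sigma .
\end{equation}
For Lipschitz maps this is Kronecker's formula for the Brouwer degree. By H\"older's inequality and dominated convergence, \eqref{eq:degree} is continuous under convergence in $W^{1,n}$.

We use the theorem of Schoen and Uhlenbeck \cite{SU83} that \emph{$C^\infty(\Sph^n;\Sph^n)$ is dense in $W^{1,n}(\Sph^n;\Sph^n)$ in the $W^{1,n}$ norm}; for general $n$ see \cite[Proposition~A.2]{BL01} or \cite[Lemma~2.1]{BMS16}. It implies that the degree is an integer and that the smooth maps of degree $d$ are dense in $\E_d$. This will allow us to work with Lipschitz maps throughout.

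Let $\varphi:\Sph^{n-1}\to\Sph^{n-1}$ be smooth, and let $\alpha:[0,\pi]\to\R$ be Lipschitz with $\alpha(0)=0$ and $\alpha(\pi)=\pi$. We consider the suspension
\[
  S_{\alpha,\varphi}(\omega\sin\theta,\cos\theta):=\bigl(\varphi(\omega)\sin\alpha(\theta),\,\cos\alpha(\theta)\bigr).
\]

\begin{lemma}[Suspensions]\label{lem:suspension}
The map $S_{\alpha,\varphi}$ is Lipschitz, with a constant controlled by $\varphi$ and by the Lipschitz constant $L$ of $\alpha$. Its degree is $\deg\varphi$.
\end{lemma}

\begin{proof}
The map $S=S_{\alpha,\varphi}$ is continuous. Away from the poles it is locally Lipschitz, and
\[
  |\D S|^2=(\alpha')^2+\Bigl(\frac{\sin\alpha}{\sin\theta}\Bigr)^2|\D\varphi|^2,
  \qquad
  \Jac S=\alpha'\Bigl(\frac{\sin\alpha}{\sin\theta}\Bigr)^{n-1}\Jac\varphi .
\]
The first claim follows since $|\sin\alpha(\theta)|\le L\min\{\theta,\pi-\theta\}\le\frac\pi2L\sin\theta$. The second follows from $\dd\sigma=\sin^{n-1}\theta\dd\theta\dd\omega$ and
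\[
  \int_0^\pi\alpha'\sin^{n-1}\alpha\dd\theta=\int_0^\pi\sin^{n-1}a\dd a=\frac{|\Sph^n|}{|\Sph^{n-1}|}.\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we prove the inequality $\le$ in \eqref{eq:main}. The argument is the usual insertion of bubbles, which we put in place by M\"obius transformations as in \cite[Section~4]{Sha18}. One map will serve both to flatten $f$ and as the bubble.

\begin{proposition}[Upper bound]\label{prop:upper}
For every $f\in\E_{d_1}$,
\[
  \inf_{g\in\E_{d_2}}\|\D f-\D g\|_{L^n}\le\bigl(\kappa_n|d_1-d_2|\bigr)^{1/n}.
\]
\end{proposition}

\begin{proof}
The left side is continuous in $f$, so we may assume that $f$ is smooth. We may also assume that $q:=d_2-d_1\ne0$.

For $1<\lambda<2$ let $P_\lambda$ be the suspension with $\alpha(\theta)=\min\{\lambda\theta,\pi\}$ and $\varphi=\id$. It has degree one and sends the cap $U=\{\theta\ge\pi/\lambda\}$ to the south pole $s$. The maps $P_\lambda$ are uniformly Lipschitz. As $\lambda\downarrow1$ they converge to the identity, together with their derivatives, at every point other than the poles. By dominated convergence,
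\begin{equation}\label{eq:collapse}
  \|\D f-\D(f\circ P_\lambda)\|_{L^n}\to0
  \qquad\text{and}\qquad
  e_\lambda:=\int_{\Sph^n}|\D P_\lambda|^n\dd\sigma\to\kappa_n .
\end{equation}
The map $f\circ P_\lambda$ has degree $d_1$ and equals $p:=f(s)$ on $U$.

Choose disjoint open caps $B_1,\dots,B_{|q|}\subset U$ and orientation-preserving M\"obius transformations $M_i$ of $\Sph^n$ with $M_i(B_i)=\Sph^n\setminus U$. Choose also $R\in O(n+1)$ with $Rs=p$ and $\det R=\sgn q$. Then $b_i:=R\circ P_\lambda\circ M_i$ has degree $\sgn q$ and equals $p$ off $B_i$. Its $n$-energy is $e_\lambda$, by conformal invariance. The Lipschitz map
\[
  g:=f\circ P_\lambda+\sum_{i=1}^{|q|}(b_i-p)
\]
equals $b_i$ on $B_i$ and $f\circ P_\lambda$ elsewhere. Hence it is sphere-valued, and $\Jac g=\Jac(f\circ P_\lambda)+\sum_i\Jac b_i$ almost everywhere, so that $\deg g=d_1+q=d_2$. Since the $B_i$ are disjoint,
\[
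  \|\D f-\D g\|_{L^n}\le\|\D f-\D(f\circ P_\lambda)\|_{L^n}+(|q|\,e_\lambda)^{1/n}.
\]
Now let $\lambda\downarrow1$ and use \eqref{eq:collapse}.
\end{proof}

\section{Truncation and the topological defect}\label{sec:truncation}

The next inequality bounds a difference of degrees by the energy of $f-g$, up to an error term. The point is that the error involves the derivative of a nearby map $f_0$, and not that of $f$.

\begin{proposition}[Truncation inequality]\label{prop:truncation}
Let $0<\varepsilon<1/2$ and let $f_0,f,g:\Sph^n\to\Sph^n$ be Lipschitz with $|f-f_0|\le\varepsilon$. Put $E:=\{|f-g|\ge\varepsilon\}$. Then
\[
  (1-2\varepsilon)\bigl(\kappa_n|\deg g-\deg f_0|\bigr)^{1/n}
  \le\|\D f-\D g\|_{L^n(E)}+2\|\D f_0\|_{L^n(E)} .
\]
\end{proposition}

\begin{proof}
Define $T:\R^{n+1}\to\R^{n+1}$ by $T(y)=0$ for $|y|\le\varepsilon$ and $T(y)=y-\varepsilon y/|y|$ for $|y|>\varepsilon$. Then $|T(y)-y|\le\varepsilon$. Moreover, $T$ is $1$-Lipschitz, because it is continuous and for $|y|>\varepsilon$ its derivative is symmetric with eigenvalues $1$ and $1-\varepsilon/|y|$. Set
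\[
  h:=f-g,\qquad z:=f_0-T(h).
\]
Since $z-g=(f_0-f)+(h-T(h))$, we have $|z-g|\le2\varepsilon<1$. Thus $|z|\ge1-2\varepsilon$, and $u:=z/|z|$ is a Lipschitz map with
\begin{equation}\label{eq:Du}
  |\D u|\le\frac{|\D z|}{|z|}\le\frac{|\D h|+|\D f_0|}{1-2\varepsilon}.
\end{equation}
The segment from $g$ to $z$ avoids the origin, so its normalization is a homotopy from $g$ to $u$, and $\deg u=\deg g$. On the open set $\Sph^n\setminus E$ we have $u=f_0$. Therefore, by \eqref{eq:degree} and \eqref{eq:jac},
\begin{align*}
  \kappa_n|\deg g-\deg f_0|
  &=n^{n/2}\Bigl|\int_E(\Jac u-\Jac f_0)\dd\sigma\Bigr|\\
  &\le\int_E\bigl(|\D u|^n+|\D f_0|^n\bigr)\dd\sigma
  \le\bigl(\|\D u\|_{L^n(E)}+\|\D f_0\|_{L^n(E)}\bigr)^n .
\end{align*}
Taking $n$-th roots and inserting \eqref{eq:Du} gives the claim.
\end{proof}

\section{Pinning along meridians}\label{sec:pinning}

We now show that the maps \eqref{eq:zigzag} are pinned. We begin with a quantitative form of the fact that a unit sphere centered at $c\ne0$ cannot contain three points of a great circle.

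\begin{lemma}[Three points on a great circle]\label{lem:three}
Let $p_-,p_0,p_+\in\Sph^n$ satisfy $p_++p_-=2(\cos\rho)\,p_0$. If $|c|\le2$ and $\bigl||p_i-c|-1\bigr|\le V$ for all three points, then
\[
  (1-\cos\rho)\,|c|^2\le8V .
\]
\end{lemma}

\begin{proof}
Let $q_i:=|p_i-c|^2-1=|c|^2-2c\cdot p_i$. Since $|p_i-c|+1\le4$, we have $|q_i|\le4V$. Hence
\[
  2(1-\cos\rho)|c|^2=q_++q_--2(\cos\rho)\,q_0\le16V .\qedhere
\]
\end{proof}

\begin{proposition}[Pinning inequality]\label{prop:pinning}
Let $0<\varepsilon<1/2$, let $N\ge1$ and let $f=f_{\varepsilon,N}$. For every Lipschitz map $g:\Sph^n\to\Sph^n$,
\[
  \int_{\Sph^n}|f-g|^2\dd\sigma\le\frac{C_n}{\varepsilon^2N}\Bigl(1+\int_{\Sph^n}|\D f-\D g|\dd\sigma\Bigr),
\]
where $C_n$ depends only on $n$.
\end{proposition}

\begin{proof}
Put $h:=f-g$ and $I_k:=[(k-1)\pi/N,k\pi/N]$ for $1\le k\le N$. Fix $k$ and $\omega$, and regard $f$ and $h$ as functions of $\theta\in I_k$. Let $m$ be the midpoint of $I_k$ and let $\delta:=\pi/(4N)$. Then $m\pm\delta\in I_k$ and, since $2Nm$ is an odd multiple of $\pi$,
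\[
  \alpha(m)=m,\qquad\alpha(m\pm\delta)=m\pm\rho,\qquad\text{where }\rho:=\varepsilon+\delta\in[\varepsilon,\pi/2].
\]
By \eqref{eq:zigzag} and the addition formulas,
\[
  f(m+\delta)+f(m-\delta)=2(\cos\rho)\,f(m).
\]
For $s,t\in I_k$ we have $|f(s)-h(s)|=|g(s)|=1$, and therefore
\[
  \bigl||f(s)-h(t)|-1\bigr|\le|h(s)-h(t)|\le\int_{I_k}|\partial_\theta h|\dd\theta .
\]
We apply Lemma~\ref{lem:three} to the points $f(m)$, $f(m\pm\delta)$ and to $c=h(t)$. Since $1-\cos\rho\ge1-\cos\varepsilon\ge\varepsilon^2/4$, this yields
\begin{equation}\label{eq:meridian}
  |h(t,\omega)|^2\le\frac{32}{\varepsilon^2}\int_{I_k}|\partial_\theta h(\theta,\omega)|\dd\theta
  \qquad\text{for all }t\in I_k,\ \omega\in\Sph^{n-1}.
\end{equation}

It remains to integrate over the zones $A_k:=\{\theta\in I_k\}\subset\Sph^n$. If $2\le k\le N-1$ and $t,\theta\in I_k$, then $\sin\theta\ge\sin(\pi/N)\ge2/N$, so $\sin t\le\sin\theta+\pi/N\le3\sin\theta$. Multiplying \eqref{eq:meridian} by $\sin^{n-1}t$ and integrating in $t$ and $\omega$, we obtain
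\[
  \int_{A_k}|h|^2\dd\sigma\le\frac{32\cdot3^{n-1}\pi}{\varepsilon^2N}\int_{A_k}|\D h|\dd\sigma .
\]
The polar caps $A_1$ and $A_N$ each have measure at most $\pi|\Sph^{n-1}|/N$, and $|h|\le2$ there. Summing over $k$ completes the proof.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f:=f_{\varepsilon,N}$ and $f_0(x):=(\varphi(\omega)\sin\theta,\cos\theta)$. By Lemma~\ref{lem:suspension}, both maps are Lipschitz and have degree $d$. Also $|f-f_0|\le|\alpha(\theta)-\theta|\le\varepsilon$, and $f_0$ depends on neither $\varepsilon$ nor $N$.

Both sides of \eqref{eq:lower} are continuous in $g$, so we may assume that $g$ is smooth. Put
\[
  h:=f-g,\qquad E:=\{|h|\ge\varepsilon\},\qquad K:=\bigl(\kappa_n|\deg g-d|\bigr)^{1/n}.
\]
We have to show that $\|\D h\|_{L^n}\ge(1-4\varepsilon)K$, and we may assume that $\|\D h\|_{L^n}<K$. Then $\deg g\ne d$, so $K\ge\kappa_n^{1/n}$, and H\"older's inequality gives
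\[
  1+\|\D h\|_{L^1}\le1+|\Sph^n|^{1-1/n}K\le C_n'K^n
\]
with $C_n'$ depending only on $n$. By Chebyshev's inequality and Proposition~\ref{prop:pinning},
\[
  \int_E|\D f_0|^n\dd\sigma
  \le\frac{\|\D f_0\|_{L^\infty}^n}{\varepsilon^2}\int_{\Sph^n}|h|^2\dd\sigma
  \le\frac{C}{\varepsilon^4N}\,K^n,
  \qquad C:=C_nC_n'\|\D f_0\|_{L^\infty}^n .
\]
If $N\ge C\varepsilon^{-n-4}$, it follows that $\|\D f_0\|_{L^n(E)}\le\varepsilon K$. Proposition~\ref{prop:truncation} now gives
\[
  (1-2\varepsilon)K\le\|\D h\|_{L^n}+2\varepsilon K,
\]
which is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality $\le$ is Proposition~\ref{prop:upper}. Since $n\ge2$, there is a smooth map $\varphi:\Sph^{n-1}\to\Sph^{n-1}$ of degree $d_1$. By Theorem~\ref{thm:lower}, the left side of \eqref{eq:main} is at least $(1-4\varepsilon)^n\kappa_n|d_1-d_2|$ for every $\varepsilon\in(0,1/4)$. Letting $\varepsilon\downarrow0$ gives the inequality $\ge$.
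\end{proof}

\end{document}
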